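\documentclass[11pt,onecolumn,draftclsnofoot,journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfo}{\mathbf{1}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\oL}{\overline{L}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\T}{\top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Multichannel Sparse Blind Deconvolution on the Sphere: A Short Proof of the Global Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multichannel sparse blind deconvolution, a signal $f$ and sparse channels $x_i$ are to be identified from the circular convolutions $y_i=x_i\circledast f$. Li and Bresler proved that a preconditioned $\ell_4$ objective for this problem has a benign geometry on the unit sphere: each local minimum gives the inverse filter of $f$, up to sign, shift, and a small error, and every other stationary point is a strict saddle. We give a short proof of their theorem, with the same partition of the sphere. The objective is a quartic form, so it suffices to compare its values with those of its large-sample limit. The comparison needs only Hoeffding's inequality for scalars and the fact that circulant matrices commute. The resulting sample complexity is smaller than the original one and does not involve the condition number of $f$.
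\end{abstract}


\section{Introduction}

Multichannel sparse blind deconvolution (MSBD) asks for a signal $f\in\bbR^n$ and sparse channels $x_1,\dots,x_N\in\bbR^n$, given only the convolutions $y_i=x_i\circledast f$. It serves as a model in seismology, underwater acoustics, and fluorescence microscopy. Li and Bresler \cite{li2019multichannel} proposed to whiten the measurements, and then to search the unit sphere for the filter whose outputs have the largest $\ell_4$ norm. Their main theorem \cite[Theorem III.1]{li2019multichannel} divides the sphere into a region of strong convexity around the desired solutions, a region of negative curvature, and a region of large gradient. Their guarantees for manifold gradient descent are built on this division.

The proof in \cite{li2019multichannel} has three stages. First, the expected Hessian is computed at the exact stationary points, and the result is carried over to nearby tangent spaces. Second, the sample gradient and the sample Hessian are each controlled by the matrix Bernstein inequality, a covering net, and Lipschitz estimates. Third, the preconditioner is handled by another matrix concentration bound, perturbation bounds for matrix inverses and square roots, and further Lipschitz estimates. The last stage introduces the eighth power of the condition number $\kappa$ of $f$.

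Later work has changed the objective or the model, and we know of no other proof of this theorem. Qu et al.\ \cite{qu2019nonconvex} and Shi and Chi \cite{shi2021manifold} use smoothed $\ell_1$ losses. They obtain a better dependence on $n$ by working on subsets of the sphere that exclude the saddle points, and their bounds also contain $\kappa^8$. The $\ell_4$ objective with several unknown filters is analyzed over a sublevel set in \cite{qu2019analysis}. Recently, Wang et al.\ \cite{wang2026jointly} studied a mixed-norm loss for jointly sparse channels.

In this paper, we prove the theorem of Li and Bresler from three observations.

\textbf{Values control derivatives:} On a great circle, a quartic form is a trigonometric polynomial of degree four. Two such forms with close values therefore have close Riemannian gradients and Hessians. Their values, in turn, are close everywhere once their $n^4$ coefficients are close.

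\textbf{The signal cancels:} Circulant matrices commute. After preconditioning, $f$ enters the objective only through an orthogonal change of variables, and this is exact for finite $N$.

\textbf{The limit can be analyzed pointwise:} Each of the three regions is handled by a direct inequality at the given point, with no reference to the Hessian at a neighboring stationary point.

Table \ref{tab:compare} sets the two proofs side by side.

\begin{table}[htbp]
\caption{Comparison with the proof of Li and Bresler \cite{li2019multichannel} (fixed sparsity level, accuracy parameter $\rho$)}
\label{tab:compare}
\centering
\begin{tabular}{|c||c|c|}
\hline
& Li--Bresler \cite{li2019multichannel} & This paper \\
\hline
\hline
Quantities compared & Gradients and Hessians, each twice & Function values, once \\
\hline
Concentration & Matrix Bernstein and a covering net & Scalar Hoeffding \\
\hline
Preconditioner & Matrix perturbation bounds & Exact factorization \\
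\hline
Order of $N$ & $\rho^{-4}\max\{n^9\log(n/\rho),\,\kappa^8n^8\log n\}$ & $\rho^{-2}n^8\log n$ \\
\hline
\end{tabular}
\end{table}

Several ingredients have a history. The formulation, the three regions, and the limiting objective are taken from \cite{li2019multichannel}. The plan of transferring geometry from a population objective to an empirical one is used there and in \cite{mei2016landscape}. Fourth-moment criteria and their optima were studied by Shalvi and Weinstein \cite{shalvi1990new} and by Delfosse and Loubaton \cite{delfosse1995adaptive}. Ge et al.\ \cite{ge2015escaping} proved a quantitative strict saddle property for the $\ell_4$ norm; as they do, we separate large entries from small ones and find negative curvature among the large ones. In independent component analysis, Frieze et al.\ \cite{frieze1996learning} and Arora et al.\ \cite{arora2012provable} analyze local search by comparing the values of an empirical fourth-moment objective with its limit. Our first observation is a weak form of Bernstein's classical inequality for trigonometric polynomials (see Kellogg \cite{kellogg1928bounded} for polynomials in several variables). The second is an instance of equivariance in source separation \cite{cardoso1996equivariant}. Our contribution is to combine these ideas into a short proof of the full theorem. The only probabilistic result it quotes is Hoeffding's inequality.

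Section \ref{sec:problem} recalls the formulation. Section \ref{sec:geometry} states and proves the theorem, using four lemmas whose proofs are in Appendix \ref{app:geometry}. Section \ref{sec:extension} treats more general channels, and Section \ref{sec:conclusion} concludes.

Our notation is that of \cite{li2019multichannel}. Thus $[n]=\{1,\dots,n\}$, the $j$-th entry of a vector $x$ is $x_{(j)}$, and $x^{\odot k}$ is its entrywise $k$-th power. We write $C_x$ for the circulant matrix with first column $x$, $e_j$ for the $j$-th standard basis vector, and $\bfo_\Omega$ for the indicator vector of $\Omega\subset[n]$. The symbol $\norm{\cdot}$ stands for the Euclidean or the spectral norm, and $\norm{\cdot}_\rmF$ for the Frobenius norm.


\section{MSBD on the Sphere} \label{sec:problem}

\subsection{Problem Statement}

We observe $y_i=x_i\circledast f$ for $i\in[N]$, so that $C_{y_i}=C_{x_i}C_f$. The model is the following.
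\begin{itemize}
	\item[(A1)] The channels have entries $x_{i(j)}=A_{ij}B_{ij}$, where $A_{ij}$ is uniform on $\{-1,1\}$, $B_{ij}$ is Bernoulli with mean $\theta$, and all these variables are independent.
	\item[(A2)] The matrix $C_f$ is invertible. Its condition number is denoted by $\kappa$.
\end{itemize}
A filter $w$ with $C_fw=\pm e_j$ turns every $y_i$ into $x_i$, up to a common sign and shift. The goal is to find such a filter approximately.

\subsection{Smooth Formulation}

Li and Bresler take $w=Rh$, where $h$ solves
\[
\text{(P1)}\quad \min_{h\in S^{n-1}}~ L(h)\coloneqq-\frac{1}{4N}\sum_{i=1}^N\norm{C_{y_i}Rh}_4^4,
\qquad
R\coloneqq\Bigl(\frac{1}{\theta nN}\sum_{i=1}^N C_{y_i}^\T C_{y_i}\Bigr)^{-1/2}.
\]

Let $\psi$ be a smooth function with Euclidean gradient $\nabla_\psi$ and Hessian $H_\psi$, and let $P=I-hh^\T$. The Riemannian gradient and Hessian of $\psi$ at $h\in S^{n-1}$ are
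\[
\hn_\psi(h)=P\nabla_\psi(h),\qquad
\hH_\psi(h)=PH_\psi(h)P-\langle\nabla_\psi(h),h\rangle P.
\]
For a unit vector $z\perp h$, the chain rule applied to $q(t)=\psi(h\cos t+z\sin t)$ gives
\begin{align}
q'(0)=z^\T\hn_\psi(h),\qquad q''(0)=z^\T\hH_\psi(h)z. \label{eq:circle}
\end{align}
We denote the smallest curvature at $h$ by
\[
\lambda_\psi(h)\coloneqq\min_{z\perp h,\ \norm{z}=1}z^\T\hH_\psi(h)z.
\]
By \eqref{eq:circle}, both $\norm{\hn_\psi}$ and $\lambda_\psi$ depend only on the values of $\psi$ on the sphere, and both are preserved by an orthogonal change of variables. A stationary point with $\lambda_\psi(h)<0$ is called a strict saddle point.


\section{Global Geometric View} \label{sec:geometry}

\subsection{Main Result}

Fix $0<\rho<10^{-3}$, and let $U\coloneqq C_f(C_f^\T C_f)^{-1/2}$, which is an orthogonal matrix. The following sets are exactly those in \cite[Theorem III.1]{li2019multichannel}.

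\begin{definition}\label{def:sets}
For $\Omega\subset[n]$ of size $r\geq1$, let
\[
\calN_\Omega\coloneqq\bigl\{u\in S^{n-1}:\ \norm{u^{\odot2}-\bfo_\Omega/r}_\infty\leq\rho/r\bigr\}.
\]
A point $h\in S^{n-1}$ belongs to $\calH_1$ if $Uh\in\calN_\Omega$ for some $\Omega$ of size one, to $\calH_2$ if $Uh\in\calN_\Omega$ for some $\Omega$ of size at least two, and to $\calH_3$ otherwise.
\end{definition}

These sets partition the sphere, because $\norm{Uh}_\infty^2$ is at least $1-\rho$ on $\calH_1$ and at most $(1+\rho)/2$ on $\calH_2$.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2) with $\frac1n\leq\theta<\frac13$, and let $0<\rho<10^{-3}$ and $0<\delta<1$. Put $\beta\coloneqq\theta(1-3\theta)$ and $c\coloneqq\frac{\beta\rho}{8n}$. If
\begin{align}
N\geq2\Bigl(\frac{320\,n^4}{\beta\rho}\Bigr)^2\log\frac{2n^4}{\delta}, \label{eq:sample}
\end{align}
then with probability at least $1-\delta$, the matrix $R$ is well defined and the following hold.
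\begin{enumerate}
	\item[$\circ$] Every $h\in\calH_1$ satisfies $\lambda_L(h)\geq c$, and $\norm{C_fRh\pm e_j}\leq2\sqrt\rho$ for some $j\in[n]$ and some sign.
	\item[$\circ$] Every $h\in\calH_2$ satisfies $\lambda_L(h)\leq-c$.
	\item[$\circ$] Every $h\in\calH_3$ satisfies $\norm{\hn_L(h)}\geq c$.
\end{enumerate}
In particular, the local minima of (P1) are precisely the stationary points in $\calH_1$, and all other stationary points are strict saddle points in $\calH_2$.
\end{theorem}

Theorem \ref{thm:main} contains \cite[Theorem III.1]{li2019multichannel}. That result asserts the same conclusions with $\beta\rho^2/(2n)$ in place of $c$, with probability at least $1-n^{-c_1'}$, provided that
\begin{align}
N>\max\Bigl\{\frac{c_1n^9}{\rho^4}\log\frac n\rho,\ \frac{c_1\kappa^8n^8}{\rho^4}\log n\Bigr\}, \label{eq:original}
\end{align}
for some $c_1,c_1'>0$ depending only on $\theta$. To deduce it, take $c_1=2/\beta^2$, $c_1'=1$, and $\delta=1/n$. Since $\kappa\geq1$, $\log(2n^5)\leq6\log n$, and $6\cdot320^2<10^6<\rho^{-2}$, condition \eqref{eq:original} implies \eqref{eq:sample}. Finally, $c\geq\beta\rho^2/(2n)$ because $\rho\leq1/4$.

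\subsection{Proof of the Main Result}

Set $\epsilon\coloneqq\frac{c}{40n}=\frac{\beta\rho}{320n^2}$, and define
\[
F(v)\coloneqq\frac{1}{nN}\sum_{i=1}^N\norm{C_{x_i}v}_4^4,\qquad
G(v)\coloneqq\beta\norm{v}_4^4+3\theta^2\norm{v}^4,\qquad
Q\coloneqq\frac{1}{\theta nN}\sum_{i=1}^NC_{x_i}^\T C_{x_i}.
\]
We will see that $\bbE F=G$ and $\bbE Q=I$. The proof compares the two quartic forms
\[
L(h)=-\frac n4F(C_fRh)\qquad\text{and}\qquad \oL(h)\coloneqq-\frac n4G(Uh).
\]

\textbf{Geometric structure of $\oL$.} The limiting objective satisfies the three derivative bounds with a factor of two to spare.

\begin{lemma}\label{lem:limit}
We have $\lambda_{\oL}\geq2c$ on $\calH_1$, $\lambda_{\oL}\leq-2c$ on $\calH_2$, and $\norm{\hn_{\oL}}\geq2c$ on $\calH_3$.
\end{lemma}

\textbf{Difference between the values of $L$ and $\oL$.} Randomness enters only through the next lemma, which does not involve $f$.

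\begin{lemma}\label{lem:moments}
If \eqref{eq:sample} holds, then with probability at least $1-\delta$,
\begin{align}
\norm{Q-I}\leq\epsilon,\qquad\text{and}\qquad |F(v)-G(v)|\leq\epsilon\norm{v}^4\quad\text{for all } v\in\bbR^n. \label{eq:event}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:values}
If \eqref{eq:event} holds, then $R$ is well defined, $\norm{C_fR-U}\leq\epsilon$, and $|L-\oL|\leq n\epsilon$ on $S^{n-1}$.
\end{lemma}

\textbf{From values to derivatives.} The following fact replaces all separate estimates of sample gradients and Hessians.

\begin{lemma}\label{lem:quartic}
Let $\psi$ be a homogeneous polynomial of degree four with $|\psi|\leq M$ on $S^{n-1}$. Then for all orthonormal $h$ and $z$,
\[
\norm{\hn_\psi(h)}\leq12M,\qquad |z^\T\hH_\psi(h)z|\leq40M.
\]
\end{lemma}

We now prove Theorem \ref{thm:main} on the event \eqref{eq:event}. By Lemma \ref{lem:values}, we may apply Lemma \ref{lem:quartic} to $\psi=L-\oL$ with $M=n\epsilon=c/40$. Hence, everywhere on the sphere,
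\[
\norm{\hn_L-\hn_{\oL}}\leq c,\qquad |\lambda_L-\lambda_{\oL}|\leq c.
\]
Together with Lemma \ref{lem:limit}, this gives the three derivative bounds.

Next let $h\in\calH_1$ and $u=Uh$, so that $u_{(j)}^2\geq1-\rho$ for some $j$. If $\sigma$ is the sign of $u_{(j)}$, then $\norm{u-\sigma e_j}^2=2-2|u_{(j)}|\leq2\rho$. Therefore, by Lemma \ref{lem:values},
\[
\norm{C_fRh-\sigma e_j}\leq\epsilon+\sqrt{2\rho}\leq2\sqrt\rho.
\]
Finally, $\calH_3$ contains no stationary point. A stationary point in $\calH_1$ has a positive definite Riemannian Hessian and is a local minimum, while one in $\calH_2$ has a direction of negative curvature and is not. This completes the proof.


\section{Extensions} \label{sec:extension}

Li and Bresler conjectured that similar bounds hold when the nonzero entries of the channels are subgaussian \cite[Section V]{li2019multichannel}. For centered entries, the argument above confirms this, and eight moments are enough.

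\begin{corollary}\label{cor:general}
In (A1), let the $A_{ij}$ have any common distribution with mean $0$, variance $1$, and $K\coloneqq\bbE A_{ij}^8<\infty$. Then Theorem \ref{thm:main} remains true with \eqref{eq:sample} replaced by
\[
N\geq\frac{2K^{3/2}}{\delta}\Bigl(\frac{320\,n^4}{\beta\rho}\Bigr)^2.
\]
\end{corollary}

The proof is in Appendix \ref{app:extension}. For $\delta=1/n$, this requirement follows from \eqref{eq:original}, with $c_1$ depending on $\theta$ and $K$.

We also note that only two properties of convolution matrices are used: their rows are rearrangements of the generating vector, and they are diagonalized by one unitary matrix. The results therefore apply to 2D and 3D circular convolution, with $n$ equal to the number of pixels.


\section{Conclusion} \label{sec:conclusion}

The global geometry of the $\ell_4$ formulation of MSBD follows from a pointwise analysis of the $\ell_4$ norm and one uniform bound on function values. The event that guarantees this geometry depends on the channels alone, so in the noiseless model it serves all invertible signals at once. We have not tried to optimize the power of $n$ in \eqref{eq:sample}, which remains far above the roughly linear growth observed in the experiments of \cite{li2019multichannel}.


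\appendices

\section{Proofs for Section \ref{sec:geometry}} \label{app:geometry}

\begin{IEEEproof}[Proof of Lemma \ref{lem:limit}]
Let $u=Uh$ and $\phi(u)=-\frac14\norm{u}_4^4$. On the sphere, $\oL(h)$ equals $n\beta\phi(u)$ plus a constant, so it suffices to study $\phi$. Write
\[
p_j\coloneqq u_{(j)}^2,\qquad s\coloneqq\sum_jp_j^2.
\]
The $p_j$ sum to one, and hence $1/n\leq s\leq\max_jp_j$. Differentiating, we find for every unit vector $z\perp u$ that
\[
\hn_\phi(u)_{(j)}=u_{(j)}(s-p_j),\qquad z^\T\hH_\phi(u)z=s-3\sum_jp_jz_{(j)}^2.
\]

Suppose $h\in\calH_1$. Then $p_j\geq1-\rho$ for some $j$, and $p_k\leq\rho$ for $k\neq j$. Since $u$ and $z$ are orthonormal, $u_{(j)}^2+z_{(j)}^2\leq1$, so $z_{(j)}^2\leq\rho$. Thus $\sum_kp_kz_{(k)}^2\leq2\rho$, while $s\geq p_j^2\geq1-2\rho$. It follows that
\[
\lambda_{\oL}(h)\geq n\beta(1-8\rho)\geq2c.
\]

Suppose $h\in\calH_2$, so that $u\in\calN_\Omega$ with $r=|\Omega|\geq2$. As $r\geq2$, there is a unit vector $z\perp u$ supported on $\Omega$. We have $s\leq\max_jp_j\leq(1+\rho)/r$, and $p_j\geq(1-\rho)/r$ on $\Omega$. Therefore
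\[
\lambda_{\oL}(h)\leq n\beta\,\frac{(1+\rho)-3(1-\rho)}{r}\leq-\beta\leq-2c.
\]

Suppose $h\in\calH_3$. Let $\Omega\coloneqq\{j:p_j\geq s/2\}$, which is nonempty, and let $r=|\Omega|$. Of the two numbers $p_j$ and $|p_j-s|$, the larger is at least $s/2$, and the smaller equals $|p_j-s\bfo_{\Omega(j)}|$. The smaller is thus at most $2/s$ times their product. Summing over $j$ and using the Cauchy--Schwarz inequality,
\[
\norm{u^{\odot2}-s\bfo_\Omega}_1\leq\frac2s\sum_jp_j|p_j-s|
=\frac2s\sum_j|u_{(j)}|\,|\hn_\phi(u)_{(j)}|\leq2n\norm{\hn_\phi(u)}.
\]
Since the entries of $u^{\odot2}$ sum to one, we also have $\norm{s\bfo_\Omega-\bfo_\Omega/r}_1=|rs-1|\leq\norm{u^{\odot2}-s\bfo_\Omega}_1$. But $u\notin\calN_\Omega$, so the triangle inequality gives
\[
\frac\rho n\leq\frac\rho r<\norm{u^{\odot2}-\bfo_\Omega/r}_\infty\leq\norm{u^{\odot2}-\bfo_\Omega/r}_1\leq4n\norm{\hn_\phi(u)}.
\]
Hence $\norm{\hn_{\oL}(h)}=n\beta\norm{\hn_\phi(u)}>\beta\rho/(4n)=2c$.
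\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:moments}]
Each row $a^\T$ of $C_{x_i}$ is a rearrangement of $x_i$. Its entries are therefore independent, with mean zero and with second and fourth moments equal to $\theta$. Consequently $\bbE Q=I$, and
\[
\bbE F(v)=\bbE(a^\T v)^4=\theta\sum_jv_{(j)}^4+3\theta^2\sum_{j\neq k}v_{(j)}^2v_{(k)}^2=G(v).
\]
Expanding the fourth powers, we have $F(v)=\sum_{j,k,l,m}T_{jklm}v_{(j)}v_{(k)}v_{(l)}v_{(m)}$, where
\begin{align}
T_{jklm}\coloneqq\frac1N\sum_{i=1}^N\Bigl(\frac1n\sum_{\text{rows $a^\T$ of $C_{x_i}$}}a_{(j)}a_{(k)}a_{(l)}a_{(m)}\Bigr). \label{eq:coefficients}
\end{align}
Hoeffding's inequality \cite[Theorem 2]{hoeffding1963probability} states that an average $Z$ of $N$ independent variables with values in $[-1,1]$ satisfies $\bbP[|Z-\bbE Z|>\tau]\leq2e^{-N\tau^2/2}$. Each $T_{jklm}$ is such an average. Take $\tau=\epsilon/n^2$. By a union bound and \eqref{eq:sample}, all $n^4$ coefficients are within $\tau$ of their means, except with probability at most $2n^4e^{-N\tau^2/2}\leq\delta$. When they are,
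\[
|F(v)-G(v)|\leq\tau\norm{v}_1^4\leq\tau n^2\norm{v}^4=\epsilon\norm{v}^4.
\]
Moreover, $a_{(j)}^3=a_{(j)}$, so the $(j,k)$ entry of $\theta Q$ is $T_{jjjk}$. Since $\theta\geq1/n$, we obtain $\norm{Q-I}\leq\norm{Q-I}_\rmF\leq n\tau/\theta\leq\epsilon$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:values}]
Note that $\epsilon<0.01$, so $Q$ is positive definite. Then $\frac{1}{\theta nN}\sum_iC_{y_i}^\T C_{y_i}=C_f^\T QC_f$ is positive definite too, and $R$ is well defined. The matrices $C_f$, $C_f^\T$, and $Q$ are circulant, so the discrete Fourier transform diagonalizes all of them. Therefore
\[
C_fR=C_f(C_f^\T QC_f)^{-1/2}=Q^{-1/2}U.
\]
Every eigenvalue $\eta$ of $Q$ satisfies $|\eta^{-1/2}-1|=|\eta-1|/(\eta+\sqrt\eta)\leq|\eta-1|$. Hence
\[
\norm{C_fR-U}=\norm{Q^{-1/2}-I}\leq\norm{Q-I}\leq\epsilon.
\]

Now fix $h\in S^{n-1}$, and let $u=Uh$ and $v=C_fRh$. Then $\norm{v-u}\leq\epsilon$, and the segment from $u$ to $v$ lies in the ball of radius $1.01$. Since $\beta+3\theta^2=\theta$,
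\begin{align}
\norm{\nabla_G(w)}=\bigl\|4\beta w^{\odot3}+12\theta^2\norm{w}^2w\bigr\|\leq4\theta\norm{w}^3. \label{eq:lipschitz}
\end{align}
By \eqref{eq:event} and the mean value theorem,
\[
|F(v)-G(u)|\leq|F(v)-G(v)|+|G(v)-G(u)|\leq1.01^4\epsilon+4\theta\cdot1.01^3\epsilon\leq4\epsilon.
\]
Multiplying by $n/4$ gives $|L(h)-\oL(h)|\leq n\epsilon$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:quartic}]
The function $q(t)=\psi(h\cos t+z\sin t)$ is a homogeneous quartic in $\cos t$ and $\sin t$, so
\[
q(t)=\sum_{k\in\{0,\pm2,\pm4\}}b_ke^{\sqrt{-1}\,kt},\qquad
|b_k|=\Bigl|\frac{1}{2\pi}\int_0^{2\pi}q(t)e^{-\sqrt{-1}\,kt}\,dt\Bigr|\leq M.
\]
Thus $|q'(0)|\leq2(2+4)M=12M$ and $|q''(0)|\leq2(4+16)M=40M$. Both claims follow from \eqref{eq:circle}, because $z$ is an arbitrary unit tangent vector and $\hn_\psi(h)$ is tangent.
\end{IEEEproof}


\section{Proof for Section \ref{sec:extension}} \label{app:extension}

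\begin{IEEEproof}[Proof of Corollary \ref{cor:general}]
Let $\mu\coloneqq\bbE A_{ij}^4$, so that $1\leq\mu\leq\sqrt K$. Keep $\beta$, $c$, and $\epsilon$ as before, but replace the coefficient $\beta$ in the definition of $G$ by $\theta(\mu-3\theta)\geq\beta$. Then again $\bbE F=G$ and $\bbE Q=I$. Lemma \ref{lem:limit} still holds, since the derivatives of $\oL$ on the sphere are multiplied by a factor of at least one.

By the inequalities of Jensen and H\"older, the term in parentheses in \eqref{eq:coefficients} has second moment at most $\theta K\leq K$. In the same way, each entry of $\frac{1}{\theta n}C_{x_i}^\T C_{x_i}$ has second moment at most $\mu/\theta\leq\mu n$. Let $D^2\coloneqq\sum_{j,k,l,m}(T_{jklm}-\bbE T_{jklm})^2$. As the channels are independent,
\[
\bbE D^2\leq\frac{Kn^4}{N},\qquad\bbE\norm{Q-I}_\rmF^2\leq\frac{\mu n^3}{N}.
\]
By Markov's inequality, $D\leq\epsilon$ and $\norm{Q-I}\leq\epsilon/\mu$, except with probability at most
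\[
\frac{Kn^4+\mu^3n^3}{N\epsilon^2}\leq\frac{2K^{3/2}n^4}{N\epsilon^2}\leq\delta.
\]
The Cauchy--Schwarz inequality gives $|F(v)-G(v)|\leq D\norm{v}^4$, so \eqref{eq:event} holds. In the proof of Lemma \ref{lem:values}, the bound \eqref{eq:lipschitz} becomes $4\theta\mu\norm{w}^3$, but now $\norm{v-u}\leq\epsilon/\mu$. Their product is unchanged, so Lemma \ref{lem:values} holds as stated. The rest of the proof of Theorem \ref{thm:main} applies without change.
\end{IEEEproof}


\begin{thebibliography}{99}

\bibitem{li2019multichannel}
Y.~Li and Y.~Bresler, ``Multichannel sparse blind deconvolution on the sphere,'' \emph{IEEE Transactions on Information Theory}, vol.~65, no.~11, 2019. Statement numbers refer to arXiv:1805.10437.

\bibitem{qu2019nonconvex}
Q.~Qu, X.~Li, and Z.~Zhu, ``A nonconvex approach for exact and efficient multichannel sparse blind deconvolution,'' in \emph{Advances in Neural Information Processing Systems}, 2019, arXiv:1908.10776.

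\bibitem{shi2021manifold}
L.~Shi and Y.~Chi, ``Manifold gradient descent solves multi-channel sparse blind deconvolution provably and efficiently,'' \emph{IEEE Transactions on Information Theory}, vol.~67, no.~7, 2021, arXiv:1911.11167.

\bibitem{qu2019analysis}
Q.~Qu, Y.~Zhai, X.~Li, Y.~Zhang, and Z.~Zhu, ``Analysis of the optimization landscapes for overcomplete representation learning,'' arXiv:1912.02427, 2019.

\bibitem{wang2026jointly}
W.~Wang, B.~Guo, Z.~Yang, S.~Chen, and J.~Shi, ``Jointly sparse blind deconvolution via Riemannian optimization,'' arXiv:2608.04465, 2026.

\bibitem{mei2016landscape}
S.~Mei, Y.~Bai, and A.~Montanari, ``The landscape of empirical risk for non-convex losses,'' arXiv:1607.06534, 2016.

\bibitem{shalvi1990new}
O.~Shalvi and E.~Weinstein, ``New criteria for blind deconvolution of nonminimum phase systems (channels),'' \emph{IEEE Transactions on Information Theory}, vol.~36, no.~2, pp. 312--321, 1990.

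\bibitem{delfosse1995adaptive}
N.~Delfosse and P.~Loubaton, ``Adaptive blind separation of independent sources: A deflation approach,'' \emph{Signal Processing}, vol.~45, no.~1, pp. 59--83, 1995.

\bibitem{ge2015escaping}
R.~Ge, F.~Huang, C.~Jin, and Y.~Yuan, ``Escaping from saddle points -- online stochastic gradient for tensor decomposition,'' in \emph{Conference on Learning Theory}, 2015, pp. 797--842.

\bibitem{frieze1996learning}
A.~Frieze, M.~Jerrum, and R.~Kannan, ``Learning linear transformations,'' in \emph{37th Annual Symposium on Foundations of Computer Science}, 1996, pp. 359--368.

\bibitem{arora2012provable}
S.~Arora, R.~Ge, A.~Moitra, and S.~Sachdeva, ``Provable ICA with unknown Gaussian noise, and implications for Gaussian mixtures and autoencoders,'' arXiv:1206.5349, 2012.

\bibitem{kellogg1928bounded}
O.~D. Kellogg, ``On bounded polynomials in several variables,'' \emph{Mathematische Zeitschrift}, vol.~27, pp. 55--64, 1928.

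\bibitem{cardoso1996equivariant}
J.-F. Cardoso and B.~H. Laheld, ``Equivariant adaptive source separation,'' \emph{IEEE Transactions on Signal Processing}, vol.~44, no.~12, pp. 3017--3030, 1996.

\bibitem{hoeffding1963probability}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{Journal of the American Statistical Association}, vol.~58, no.~301, pp. 13--30, 1963.

\end{thebibliography}

\end{document}
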